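\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\LPas}{\cL_{\mathrm{DP}}}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{maintheorem}[subsubsection]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

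\begin{document}

\title[A short proof of uniform rationality]
{A short proof of uniform rationality for Poincar\'e series of
definable, analytic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen extended to analytic languages the theorem of Hrushovski, Martin
and Rideau that Poincar\'e series of definable equivalence relations on
local fields are uniformly rational. We give a short proof, based on
cell decomposition in one variable, which uses neither motivic
integration nor the Jacobian property. It also shows that the extra
point count in Nguyen's denominators can be taken to be a power of the
residue cardinality. The original argument has a gap in the summation
over the residue field, which ours avoids. The versions for enriched
residue fields have to be amended: we give a counterexample, and prove
them in amended form.
\end{abstract}

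\maketitle

\section{Introduction}

\subsection{}
Many counting problems over local fields ask for the number of classes
in a definable family of equivalence relations. For semi-algebraic
families, Hrushovski, Martin and Rideau \cite{HMR} proved that the
generating series of these numbers is rational, uniformly in the field.
Their tool is elimination of imaginaries in the geometric sorts, which
fails in analytic languages \cite{HHM}. Cluckers treated the analytic
case for a fixed $p$-adic field in the appendix of \cite{HMR}, and Nguyen
\cite{Ng} gave a version which is uniform in the field. The purpose of
this paper is to prove Nguyen's theorem by a shorter route. Statement
numbers from \cite{Ng}, and our comments on it, refer to the arXiv
version.

\subsection{}
The basic example is the number of solutions of a polynomial congruence
modulo $p^n$. Here rationality is due to Igusa \cite{Ig}. Denef \cite{De}
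gave a more general proof by cell decomposition, and uniformity in $p$
was obtained by Pas \cite{Pa} and Macintyre \cite{Ma}. For the analytic
counterparts see \cite{DD}, \cite{vdD} and \cite{CLR}.

The common principle is to count classes by integrating a weight which
has mass one on each class. For a general relation the difficulty is to
find such a weight. Cluckers and Nguyen place it on the multiballs of
colexicographically largest multivolume inside a class. Nguyen then
corrects it by multinumbers, and integrates it in a localized version of
the motivic integration theory of \cite{CL}.

We keep Cluckers' idea of using largest balls, but apply it to subsets
of the line only. After making the classes open, we choose a random
point of a class one coordinate at a time, each time uniformly in the
largest balls available. The density of this point has mass one by
construction. We integrate it one variable at a time, leaving all sums
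over the residue field and the value group unevaluated, and at the end
we sum some geometric series. This gives rationality with a uniform
denominator. The numerator then involves only finitely many coefficients
of the series, and each of these is a counting problem about finitely
many digits.

\subsection{}\label{sec:statement}
By a local field we mean a non-archimedean one, of any characteristic.
For such a field $K$, write $\cO$ for the valuation ring, $\cM$ for its
maximal ideal, and $k$ for the residue field, of cardinality $q$ and
characteristic $p$.

Let $\cT$ be a theory in an expansion $\cL$ of the Denef--Pas language,
with the properties $(*)$ and $(**)$ of \cite{Ng}, recalled in
Section~\ref{sec:ax}. Each local field carries a fixed $\cL$-structure.
Definable means definable without parameters. Consider two conditions,
both required only for large $p$, depending on the formula involved.
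\begin{itemize}
\item[(R)] Each definable subset of $k^l$ is given by a ring formula
independent of $K$.
\item[(B)] Each definable element of the value group is bounded
independently of $K$.
\end{itemize}
Condition (R) is assumed in \cite[Main Theorem 1.3.2]{Ng}. Condition (B)
is tacit there. It is implied by the conclusion of that theorem
(Remark~\ref{rem:B}), so nothing is lost by assuming it.

Let $\varphi(x,y,n)$ be an $\cL$-formula which, for every $K$ and
$n\in\NN$, defines an equivalence relation on $K^m$ with a finite number
$a_{\varphi,K,n}$ of classes. Put
\[
P_{\varphi,K}(T)=\sum_{n\ge0}a_{\varphi,K,n}T^n .
\]

\begin{maintheorem}\label{main}
Assume $(*)$, $(**)$, {\rm (R)} and {\rm (B)}. There are $M,N,a\in\NN$,
finitely many nonzero pairs $(a_j,b_j)\in\ZZ\times\NN$, and ring formulas
$X_i,X_i'$ such that, for every local field $K$ with $p\ge M$,
\[
P_{\varphi,K}(T)=
\frac{\sum_{i=0}^N\bigl(\#X_i(k)-\#X_i'(k)\bigr)T^i}
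{q^a\prod_j(1-q^{a_j}T^{b_j})}.
\]
In particular, $P_{\varphi,K}(T)$ is rational and depends only on $k$.
\end{maintheorem}

This is \cite[Main Theorem 1.3.2]{Ng}, with $q^a$ in place of the number
of points of an unspecified definable set. The numerator in \cite{Ng}
has to be read as above, allowing both signs for each power of $T$
(Remark~\ref{rem:sign}).

Two generalizations without (R) are stated as Theorems 4.1.1 and 4.1.2
of \cite{Ng}, the second for arbitrary parameters. We prove them as
Theorems~\ref{series} and~\ref{param}, with one amendment: where
\cite{Ng} has a quotient of point counts, we have a sum of such quotients
over residue field variables. In \cite[Section 3.2.1]{Ng} a sum of this
kind is replaced by the quotient of the two total counts, which does not
agree with counting in finite fields. Proposition~\ref{counter} shows
that both generalizations are false without an amendment. For
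Theorem~\ref{main} we remove these sums by a separate argument. We do not
decide whether (R) allows one to remove them for arbitrary parameters.

Section~\ref{sec:lang} recalls the axioms and Section~\ref{sec:sums}
contains the integration we need. The theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:sharp}, which the proofs do not
use, justifies the above comments on the statements.

\section{Analytic languages}\label{sec:lang}

\subsection{The Denef--Pas language and its expansions}\label{sec:ax}
The language $\LPas$ has sorts $\VF$, $\RF$ and $\VG$ for the valued
field, the residue field and the value group. It has the ring language on
the first two, $(+,<)$ on the third, the valuation $\ord$, and an angular
component map $\ac$. Let $\cL\supset\LPas$ have the same sorts, and let
$\cT$ be an $\cL$-theory containing the theory $H_{\ac,0}$ of Henselian
valued fields of residue characteristic zero. The letters $S,S'$ denote
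products of the form $\RF^l\times\VG^t$, and $\bar x$ is the residue of
$x\in\cO$. The following axioms come from \cite{CL} and \cite{Ng}.

\begin{defn}
The theory $\cT$ is \emph{split} if the following holds in each model. A
subset of $\VG^t$ definable with parameters is definable with parameters
in $(\VG,+,<)$. For a finite set $A$ of parameters, an $A$-definable
subset of $\VG^t\times\RF^l$ is a finite union of products of
$A$-definable subsets of the two factors.
\end{defn}

\begin{defn}\label{bmin}
The theory $\cT$ is \emph{finitely $b$-minimal} if the following holds in
each model. A locally constant function $\VF^\times\to\VF$ definable with
parameters has finite image. For a finite set $A$ of parameters and an
$A$-definable $X\subset\VF$, there are $A$-definable maps $f:X\to S$ and
$c:S\to\VF$ such that each nonempty fiber $f^{-1}(s)$ is either
$\{c(s)\}$ or a ball of the form
\[
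\{x\mid \ac(x-c(s))=\xi,\ \ord(x-c(s))=\gamma\}.
\]
We call the values of $c$ the \emph{centers}.
\end{defn}

\begin{defn}
Property $(*)$ says that $\cT$ is split, is finitely $b$-minimal, and has
the Jacobian property. (We never use the last condition.) Property $(**)$
says that the local fields are equipped with $\cL$-structures, and that
each finite part of $\cT$ holds in all of them with $p$ large.
\end{defn}

From now on, an assertion about definable objects is meant for all local
fields $K$ with $p$ large in terms of the formulas involved, and
\emph{bounded} means bounded independently of $K$ and of all parameters.
Fibers are denoted by subscripts, and $Z$ is an arbitrary definable set.
By compactness and $(**)$, the maps $f$ and $c$ of Definition~\ref{bmin}
exist over local fields and can be chosen uniformly in definable
families.

\subsection{Analytic expansions}
The main example adds to $\LPas$ a function symbol for each element of
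the $t$-adic completion of $\ZZ[[t]][x_1,\dots,x_m]$, for all $m$, with
$t$ interpreted as a uniformizer of angular component $1$. For $(*)$ and
$(**)$ see \cite{CLi} and \cite[Section 2.4]{Ng}. Conditions (R) and (B)
follow from the quantifier elimination of \cite{vdD} and \cite{CLR}.

\subsection{Three consequences of the axioms}
These lemmas are standard. The first is a preparation statement of the
kind used in \cite{CHR}.

\begin{lem}\label{prep}
Let $X\subset Z\times\VF\times S$ be definable. There is a definable
family of finite sets $\Omega_z\subset K$, of bounded size, such that
$X_{z,x}\subset S$ is constant as $x$ runs over any ball disjoint from
$\Omega_z$. In particular, each member of a definable family of subsets
of $K$ either contains a ball or is finite of bounded size.
\end{lem}

\begin{proof}
In any model of $\cT$, a map $c:S'\to\VF$ definable with parameters has
finite image. We recall the argument from \cite{CL}. If $S'$ is $\RF$ or
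$\VG$, compose $c$ with $\ac$ or $\ord$ to get a locally constant
function. If $S'=S_1\times S_2$, the sets $c(s,S_2)$ have bounded size by
induction and compactness. Their elementary symmetric functions are
functions of $s\in S_1$, so they take finitely many values.

Now apply Definition~\ref{bmin} to the sets $\{x\mid(z,x,s)\in X\}$, and
let $\Omega_z$ consist of all the centers, for all $s$. It has bounded
size by the above and compactness. Let $B$ be a ball disjoint from
$\Omega_z$, and let $x\in B$ and $s\in X_{z,x}$. The fiber of $f$ through
$x$ is the largest ball around $x$ which misses a certain point of
$\Omega_z$, so it contains $B$. Hence $s\in X_{z,x'}$ for all $x'\in B$.
\end{proof}

\begin{lem}\label{finite}
A definable family of finite sets $\Omega_z\subset K$ admits a definable
family of injections $\Omega_z\to k^l$, for some $l$.
\end{lem}

\begin{proof}
The map $f$ of Definition~\ref{bmin} is injective on $\Omega_z$, since
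balls are infinite. Its $\VG^t$-component takes a bounded number of
values. Replace each value by its rank among them in the lexicographic
order, viewed as an element of $k$.
\end{proof}

\begin{lem}\label{split}
A definable subset of $\VG^t\times\RF^l$ is a finite union of products
$\Lambda\times U$, where $\Lambda\subset\ZZ^t$ is a Presburger set and
$U$ is definable. Under {\rm (B)}, the sets $\Lambda$ can be taken
independent of $K$.
\end{lem}

\begin{proof}
Splitness and compactness give such a union in which each $\Lambda$ is
definable, and is given in each $K$ by one of finitely many Presburger
formulas with a tuple of integer parameters. The least possible sup norm
of that tuple is a definable element of $\VG$. Under (B), there are
therefore only finitely many possibilities for $\Lambda$. Each is
detected by a sentence, which we add to the definition of $U$.
\end{proof}

\section{Rational constructible sums}\label{sec:sums}

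\subsection{}
We work directly with real valued functions on local fields.

\begin{defn}
A \emph{rational constructible sum} on $Z$ is a function $Z\to[0,\infty]$
which, for some definable $D\subset Z\times\VG\times S\times\RF^l$, is
given by
\[
G(z)=\sum_{(\alpha,s)}\frac{q^{\alpha}}{\#D_{z,\alpha,s}}.
\]
The sum runs over the pairs $(\alpha,s)\in\ZZ\times S$ for which
$D_{z,\alpha,s}\subset k^l$ is nonempty.
\end{defn}

\subsection{Integration}
The Haar measure on $K$ is normalized by $\Vol(\cO)=1$.

\begin{prop}\label{int}
If $G$ is a rational constructible sum on $Z\times\VF$, then $G(z,\cdot)$
is measurable and $\int_KG(z,x)\,dx$ is a rational constructible sum
on $Z$.
\end{prop}

\begin{proof}
Let $D$ define $G$, and take $\Omega_z$ from Lemma~\ref{prep} for $D$.
Definition~\ref{bmin} gives maps $f_z:K\setminus\Omega_z\to S'$ whose
nonempty fibers are points or balls. Since $S'$ is countable, the balls
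cover $K$ up to a null set. A ball $f_z^{-1}(s')$ has volume
$q^{-\beta(z,s')}$ with $\beta$ definable, and $D_{z,x}$ is constant on
it. So the integral is the sum defined by
\[
D'_{z,\alpha,(s,s')}=D_{(z,x),\,\alpha+\beta(z,s'),\,s}
\qquad\text{for any }x\in f_z^{-1}(s'),
\]
where we take the empty set if $f_z^{-1}(s')$ is not a ball.
\end{proof}

\section{Uniform rationality for definable equivalence relations}
\label{sec:proof}

\subsection{}
Throughout this section $\cT$ has properties $(*)$ and $(**)$. Condition
(R) is used only in Section~\ref{sec:num}.

\begin{thm}\label{series}
For $\varphi$ as in Section~\ref{sec:statement} and $p$ large,
$P_{\varphi,K}(T)$ is rational. Under {\rm (B)}, it is a finite sum
\[
P_{\varphi,K}(T)=\sum_j c_j\,Q_j(q,T),\qquad
c_j=\sum_{\xi\,:\,D_{j,\xi}\ne\emptyset}\frac1{\#D_{j,\xi}},
\]
with data $D_j,Q_j$ independent of $K$. Here
$D_j\subset\RF^{l'}\times\RF^l$ is definable, and $Q_j$ is a monomial in
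$q^{\pm1}$ and $T$ divided by a product of factors $1-q^aT^b$ with
$(a,b)\in\ZZ\times\NN$ nonzero. In particular, the series then depends
only on the structure induced on $k$.
\end{thm}

We deduce this from a statement with arbitrary parameters.

\begin{maintheorem}\label{param}
Let $\sim_z$, for $z\in Z$, be a definable family of equivalence
relations on sets $R_z\subset K^m$, each with a finite number $a(z)$ of
classes. Then $a$ is a rational constructible sum on $Z$.
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{series}]
Let $D$ define the sum given by Theorem~\ref{param} for $Z=\NN$. Collect
its value group coordinates, including $n$ and $\alpha$, in a tuple
$\lambda$. By Lemma~\ref{split}, the range of $\lambda$ has a finite
partition into Presburger sets $\Lambda_j$ on each of which the fiber
$D_\lambda$ is a fixed definable set $D_j$. Under (B) the partition is
independent of $K$. Thus
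\[
P_{\varphi,K}(T)=\sum_jc_j\sum_{\lambda\in\Lambda_j}
q^{\alpha(\lambda)}T^{n(\lambda)}.
\]
Every Presburger set is a finite disjoint union of sets
$v+\NN w_1+\dots+\NN w_d$ with linearly independent $w_i$ (see \cite{GS}
and \cite{It}, applied in each orthant). So we may assume that
$\Lambda_j$ has this form. Discard the $j$ for which $c_j$ is always
zero. For the others, since $n\ge0$ and the coefficients of the series
are finite, each $w_i$ has either $n(w_i)>0$, or $n(w_i)=0$ and
$\alpha(w_i)<0$. The inner sum is therefore
\[
q^{\alpha(v)}T^{n(v)}\prod_i\bigl(1-q^{\alpha(w_i)}T^{n(w_i)}\bigr)^{-1}.
\qedhere
\]
\end{proof}

\subsection{Cores and their volumes}

\begin{defn}
Let $A\subset\cO$ be open and nonempty, and let $r(A)$ be the least $r$
such that $A$ contains a coset of $\cM^r$. The \emph{core} $A^*$ is the
union of the cosets of $\cM^{r(A)}$ contained in $A$.
\end{defn}

That these cosets lie next to the centers was observed in
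\cite[Lemma 4.3.1]{Ng}.

\begin{lem}\label{core}
For a definable family of nonempty open sets $A_z\subset\cO$, there is a
definable family $D_z\subset k^l$ with
$\Vol(A_z^*)=q^{-r(A_z)}\,\#D_z$.
\end{lem}

\begin{proof}
Put $r=r(A_z)$, and take $\Omega_z$ from Lemma~\ref{prep} for $A_z$. For
each coset of $\cM^{r-1}$ meeting $\Omega_z$, take the mean of the points
of $\Omega_z$ in it. As $p>\#\Omega_z$, the mean lies in the same coset.
These means form a definable family of finite sets $\Omega'_z$.

Let $B\subset A_z$ be a coset of $\cM^r$. The coset of $\cM^{r-1}$
containing $B$ is not contained in $A_z$. So it meets $\Omega_z$, and
contains exactly one $c\in\Omega'_z$. Put $\eta=0$ if $c\in B$, and
otherwise $\eta=\ac(x-c)$ for any $x\in B$. The map $B\mapsto(c,\eta)$ is
injective and has definable image in $\Omega'_z\times k$. Now apply
Lemma~\ref{finite}.
\end{proof}

\subsection{Definable equivalence relations}

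\begin{lem}\label{open}
A family as in Theorem~\ref{param} can be replaced by one with the same
numbers $a(z)$ whose classes are open subsets of some $\cO^{m'}$.
\end{lem}

\begin{proof}
It suffices to find a definable family of partial maps
$\Phi_z:\cO^{m'}\to R_z$ under which the preimage of each class has
nonempty interior. These interiors are then the new classes. We use
induction on $m$, the case $m=0$ being trivial. Treating the first
coordinate $x_1$ as a parameter, we obtain such maps
$\Psi_{z,x_1}:\cO^{m''}\to R_{z,x_1}$ for the slices of $R_z$.

Write $C_1$ for the projection of a class $C$ to the first coordinate.
Let $\Omega_z$ be the union of those $C_1$ which are finite, that is,
contain no ball. This is a definable family of finite sets, so
Lemma~\ref{finite} gives partial surjections $g_z:k^l\to\Omega_z$. Define
a partial map $\theta_z:\cO\times\cO^l\times\cO\to K$ by
\[
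\theta_z(u,v,w)=
\begin{cases}
u&\text{if }\bar w=0,\\
1/u&\text{if }\bar w=1,\\
g_z(\bar v)&\text{otherwise.}
\end{cases}
\]
The preimage of any ball, and of any point of $\Omega_z$, has nonempty
interior. Put $\Phi_z(u,v,w,y)=(x_1,\Psi_{z,x_1}(y))$, where
$x_1=\theta_z(u,v,w)$.

Fix a class $C$. For a product of balls $B\subset\cO^{m''}$, let $A_B$ be
the set of $x_1$ such that $\Psi_{z,x_1}$ maps all of $B$ into the slice
of $C$ over $x_1$. These countably many sets cover $C_1$. If $C_1$ is
finite, some $A_B$ meets $\Omega_z$. Otherwise $C_1$ is uncountable, so
some $A_B$ is infinite, and contains a ball by Lemma~\ref{prep}. In both
cases $\theta_z^{-1}(A_B)\times B\subset\Phi_z^{-1}(C)$ has nonempty
interior.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{param}]
By Lemma~\ref{open}, assume that the classes are open in $\cO^m$. For a
class $C$, let $C_i$ be its projection to the first $i$ coordinates. For
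$x_{<i}=(x_1,\dots,x_{i-1})\in C_{i-1}$, the set
\[
C(x_{<i})=\{y\mid(x_{<i},y)\in C_i\}
\]
is open and nonempty. Put $\rho_i(x_1,\dots,x_i)=1/\Vol(C(x_{<i})^*)$ if
$x_{<i}\in C_{i-1}$ and $x_i\in C(x_{<i})^*$, and put $\rho_i=0$
otherwise. Then $\rho_i$ vanishes outside $C_i$, and
$\int\rho_i\,dx_i=1$ on $C_{i-1}$. Hence $w_C=\rho_1\cdots\rho_m$ vanishes
outside $C$ and has iterated integral $1$. With $w=\sum_Cw_C$ we get
\begin{equation}\label{eq:count}
a(z)=\int_K\cdots\int_K w(z,x)\,dx_m\cdots dx_1 .
\end{equation}

When $C$ is taken to be the class of $x\in R_z$, the sets $C(x_{<i})$
form definable families indexed by $(z,x)$. So the set where $w\ne0$ is
definable, and on it Lemma~\ref{core} gives
\[
w(z,x)=\frac{q^{r_1(z,x)+\dots+r_m(z,x)}}
{\#(D_{1,z,x}\times\dots\times D_{m,z,x})}
\]
with $r_i$ and $D_i$ definable. Thus $w$ is a rational constructible sum.
So is $w_C$, with a point of $C$ as an extra parameter, and hence all the
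integrands above are measurable. Apply Proposition~\ref{int} to
\eqref{eq:count} $m$ times.
\end{proof}

\subsection{The numerator}\label{sec:num}
Assume now (R) and (B). We show that each single coefficient of the series
is a point count. We use the elementary bound $O(q^{\dim V})$ for the
number of points of a variety $V$ of bounded degree, and the following
form of the theorem of Chatzidakis, van den Dries and Macintyre.

\begin{thm}[\cite{CDM}]\label{cdm}
Let $F$ be a nonprincipal ultraproduct of a sequence of finite fields
whose characteristics tend to infinity, and let $q$ be its nonstandard
cardinality. Let $W\subset F^e$ be nonempty and defined by a ring formula
with parameters in a countable subfield $A$. The dimension $\delta$ of the
Zariski closure of $W$ is the largest transcendence degree over $A$ of a
point of $W$. Moreover $\#W\ge\mu q^\delta$, for a real $\mu>0$ which
depends only on the formula.
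\end{thm}

The next lemma codes a class by its Zariski closure, as is usual in the
study of imaginaries in pseudofinite fields \cite{Hr}.

\begin{lem}\label{ff}
For each ring formula $\psi$ there is a ring formula $X$ with the
following property. If $k$ is a finite field of large characteristic and
$\psi$ defines an equivalence relation on a subset of $k^e$, then the
number of classes is $\#X(k)$.
\end{lem}

\begin{proof}
Let $I_j(C)$ be the space of polynomials of degree at most $j$ vanishing
on the class $C$. We claim that for some $j$, in characteristic greater
than $j$, at most $j$ classes have the same $I_j$. Otherwise an
ultraproduct of counterexamples has infinitely many classes with the same
Zariski closure $V$. They are disjoint and each has at least
$\mu q^{\dim V}$ points, whereas $V$ has $O(q^{\dim V})$ points. This
proves the claim.

Represent $I_j(C)$ by its matrix in reduced echelon form, padded with zero
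rows. This matrix is a definable function of any point of $C$. Let $X$ be
the set of pairs $(u,i)$, with $i\in\{1,\dots,j\}\subset k$, such that at
least $i$ classes have matrix $u$.
\end{proof}

If $K$ has positive characteristic, we view $k$ as a subfield of $K$.

\begin{lem}\label{digits}
Let $X\subset\VF\times\VF^e$ be definable. There is a ring formula $\psi$
such that every $K$ of large positive characteristic has a uniformizer
$\varpi$ with $X_\varpi\cap k^e=\psi(k)$.
\end{lem}

\begin{proof}
\emph{Step 1: naming a uniformizer.}
Fix a completion $\cT'$ of $\cT$. It suffices to treat the fields which
satisfy a large enough finite part of $\cT'$. Indeed, by compactness and
$(**)$ finitely many such cases cover all large $p$, and by (R) the cases
are distinguished by ring sentences about $k$.

Let $\Pi$ be the ball $\{x\mid\ord x=1,\ \ac\,x=1\}$. If, according to
$\cT'$, some finite definable set meets $\Pi$, let $\varpi$ be the mean of
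the intersection, which is a definable point of $\Pi$. Otherwise let
$\varpi\in\Pi$ be arbitrary. In that case every definable family of
subsets of $k^l$ indexed by $\Pi$ is constant, by Lemma~\ref{prep}. In both
cases (R) extends to sets definable from $\varpi$. We now allow $\varpi$ in
all definitions, and write $X$ for $X_\varpi$.

\emph{Step 2: for definable $W\subset\cO^d\times k^l$ there is a nonzero
$h\in\ZZ[x_1,\dots,x_d]$ such that $W_x$ depends only on $\bar x$ when
$h(\bar x)\ne0$.}
We use induction on $d$, the case $d=0$ being trivial. Write $x=(x',y)$
and take $\Omega_{x'}$ from Lemma~\ref{prep}. Let $U_{x'}\subset k$ be the
reduction of $\Omega_{x'}\cap\cO$, and put
\[
W'_{x'}=\{(\bar y,\eta)\mid y\in\cO,\ \eta\in W_{x',y}\}.
\]
If $\bar y\notin U_{x'}$, then $W_{x',y}$ is the fiber of $W'_{x'}$ over
$\bar y$. By induction there is $h'\neq0$ such that $U_{x'}$ and $W'_{x'}$
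depend only on $\bar x'$ when $h'(\bar x')\ne0$. The set
\[
\{(\bar x',\bar y)\mid h'(\bar x')\ne0,\ \bar y\in U_{x'}\}
\]
has $O(q^{d-1})$ points, and by (R) it is given by a ring formula. Hence
some nonzero $h''\in\ZZ[x_1,\dots,x_d]$ vanishes on it for large $p$. For
otherwise, in an ultraproduct, it would have a point of transcendence
degree $d$ over $\QQ$, against Theorem~\ref{cdm}. Take $h=h'h''$.

\emph{Step 3: for each closed subvariety $V\subset\mathbb A^e_\QQ$, the
set $X\cap V(k)$ is given by a ring formula.}
By Noetherian induction, we may assume $V$ irreducible and need only treat
a dense open subset of $V$. Choose a generically \'etale coordinate
projection $\pi:V\to\mathbb A^d$. Let $h$ be given by Step~2 for
\[
W_x=\{\bar v\mid v\in X\cap V(\cO),\ \pi(v)=x\}.
\]
Let $V^\circ$ be the dense open set on which $\pi$ is \'etale and
$h\circ\pi\ne0$. These properties persist modulo large $p$.

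Suppose that $\xi\in V^\circ(k)$ is the reduction of some
$v\in X\cap V(\cO)$, and view $\xi$ as a point of $V(\cO)$ too. Then
$\xi\in W_{\pi(v)}=W_{\pi(\xi)}$. So some $v'\in X\cap V(\cO)$ has
$\bar v'=\xi$ and $\pi(v')=\pi(\xi)$. Uniqueness in Hensel's lemma gives
$v'=\xi$, so $\xi\in X$. Conversely, a point of $X\cap V^\circ(k)$ is its
own reduction. Hence $X\cap V^\circ(k)$ is the intersection of
$V^\circ(k)$ with the reduction of $X\cap V(\cO)$, and (R) applies.

The lemma is the case $V=\mathbb A^e$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Write $A_n=a_{\varphi,K,n}$. By Theorem~\ref{series} and (R), the series
depends only on $k$, so we may assume that $K$ has positive
characteristic. Let $\Delta(q,T)$ be the product of the denominators of
the $Q_j$. Then $\Delta P_{\varphi,K}$ is a polynomial in $T$ of degree at
most $N$, for some $N$ independent of $K$. Its coefficients are thus fixed
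$\ZZ[q,q^{-1}]$-linear combinations of $A_0,\dots,A_N$. Functions of the
form $\#X(k)$ include $q$ and are closed under sums and products. So it
suffices to show that $A_n$ has this form for each fixed $n\le N$.

By Lemma~\ref{open}, assume that the classes are open in $\cO^m$. The
least $r\ge1$ such that every class contains a coset of $(\cM^r)^m$ is a
definable element of $\VG$. By (B), one $r$ works for all $K$. For any
uniformizer $\varpi$, every class then meets the image of the digit
expansion (as in \cite{Gr})
\[
(k^m)^r\to\cO^m,\qquad
(\xi_0,\dots,\xi_{r-1})\mapsto\sum_i\xi_i\varpi^i .
\]
Pulling back along this map gives an equivalence relation with $A_n$
classes on a subset of $k^{mr}$. By Lemma~\ref{digits} it is given, for a
suitable $\varpi$, by a ring formula independent of $K$. Lemma~\ref{ff}
finishes the proof.
\end{proof}

\section{On the form of the statements}\label{sec:sharp}

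\subsection{Constants and signs}

\begin{remark}\label{rem:B}
Let $\gamma$ be a definable element of $\VG$. A family with two classes
for $n=|\gamma|$ and one class otherwise has series
$(1-T)^{-1}+T^{|\gamma|}$. So the conclusion of
\cite[Main Theorem 1.3.2]{Ng}, which bounds the degree of the numerator,
implies (B). The other hypotheses do not imply it, since they allow a
constant of sort $\VG$ interpreted as $p$.
\end{remark}

\begin{remark}\label{rem:sign}
Take $1+\#\{\xi\in k\mid\xi^2=-1\}$ classes for $n=0$ and two classes for
$n>0$. The value of the series at $T=\infty$ is $1$ or $-1$ according to
$q$ modulo $4$. So the numerator cannot be written with a single sign,
independent of $K$, for each power of $T$.
\end{remark}

\subsection{Enriched residue fields}
Let $\cL$ be $\LPas$ with a binary relation $E$ on $\RF$, and let
$\cT=H_{\ac,0}$. Properties $(*)$ and $(**)$ hold however $E$ is
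interpreted \cite[Example 2.3.7]{Ng}. Pas' quantifier elimination
\cite{Pa}, which permits extra structure on $\RF$, gives (B) and shows that
definable subsets of $k^l$ are definable in $(k,+,\cdot,E)$.

Suppose that $E$ is an equivalence relation, and pull it back to $K$ by
$\ac$. Theorem 4.1.1 of \cite{Ng} at $T=0$, and Theorem 4.1.2 of \cite{Ng}
with $Z$ a point, would each give definable sets $X,X',Y$ in the residue
field such that, for all large $p$,
\begin{equation}\label{eq:false}
Y\ne\emptyset\qquad\text{and}\qquad\#(k/E)\cdot\#Y=\#X-\#X'.
\end{equation}

\begin{prop}\label{counter}
The equivalence relations $E$ can be chosen so that no triple $X,X',Y$
satisfies \eqref{eq:false} for all large $p$.
\end{prop}

\begin{proof}
Call an equivalence relation on $\FF_p$ \emph{$j$-generic} if it has at
least $j$ classes and the following holds for $s\le j$. If
$W\subset\FF_p^s$ is defined with parameters by a ring formula of length
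at most $j$, and contains at least $\sqrt p$ pairwise disjoint tuples with
distinct entries, then $W$ meets every product of $s$ classes. For a tuple
$a$, let $H_j(a)$ be the set of roots of the nonzero polynomials
$h(a,\cdot)$, where $h$ has degree at most $j$ and integer coefficients in
$[-j,j]$.

\emph{Claim. For each formula $\psi(x)$ in $(+,\cdot,E)$ and all large
$j$, two $j$-generic relations on $\FF_p$ which agree on $H_j(a)$ give
$\psi(a)$ the same truth value.}

We argue as for generic predicates in \cite{CP}. If the claim fails, an
ultraproduct gives an $\aleph_1$-saturated structure $(F,E,E')$ and a
tuple $a$ such that $E$ and $E'$ agree on the relative algebraic closure
of $\QQ(a)$ but disagree about $\psi(a)$. Consider the bijections
$\sigma:A\to A'$ between countable, relatively algebraically closed
subfields of $F$ which are elementary in the ring language and carry $E$
to $E'$. We get a contradiction once we show that they form a
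back-and-forth system. By symmetry, it suffices to extend $\sigma$ to any
larger such subfield $B$.

Since $F/E'$ is uncountable, the map induced by $\sigma$ extends to an
injection $\tau:B/E\to F/E'$. Suppose that distinct
$b_1,\dots,b_s\in B\setminus A$ satisfy a ring formula over $A$. The image
of this formula under $\sigma$ defines a set $W$ with a point whose
entries are distinct and transcendental over $A'$. Shrink $W$ so that it
lies in the locus $V$ of this point over $A'$ and all its points have
distinct entries. By Theorem~\ref{cdm}, $\#W\ge\mu p^{\dim V}$. Fixing one
coordinate leaves $O(p^{\dim V-1})$ points of $V$. A greedy choice thus
gives more than $\sqrt p$ disjoint tuples in $W$, so $W$ meets
$\prod_i\tau(b_i/E)$. By saturation, $\sigma$ extends to a ring-elementary
map on $B$ which induces $\tau$. Its image is relatively algebraically
closed, because a polynomial over $B$ and its image have equally many roots
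in $F$. This proves the claim.

Given $X,X',Y$, choose $j$ as in the claim for all three, and $d$ bounding
the sizes of the sets $H_j(a)$ involved. Color $\FF_p$ at random with
$N=j+d+1$ colors. The probability that some $W$ as in the definition
misses some product of colors is at most
$p^{O(1)}(1-N^{-j})^{\sqrt p}$. So for large $p$ there is a coloring which
uses all colors and for which this does not happen.

For $\varepsilon\in\{0,1\}^{d+1}$, merge color $j+i$ with color $1$ whenever
$\varepsilon_i=1$, and merge the colors $j+i$ with $\varepsilon_i=0$ with
each other. The resulting relation $E_\varepsilon$ is $j$-generic and has
$j+1-\varepsilon_1\cdots\varepsilon_{d+1}$ classes. Its restriction to
$H_j(a)$ depends on at most $d$ of the $\varepsilon_i$. By the claim,
$\#X$, $\#X'$ and $\#Y$ are polynomials of degree at most $d$ in
$\varepsilon$. If \eqref{eq:false} held for every $E_\varepsilon$, then on
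$\{0,1\}^{d+1}$ we would have
\[
\#Y(1,\dots,1)\cdot\varepsilon_1\cdots\varepsilon_{d+1}
=(j+1)\#Y-\#X+\#X'.
\]
This is impossible, since the left side is multilinear of degree $d+1$.

So, for every large $p$, the triple fails for some $E$ on $\FF_p$. List the
countably many triples so that each occurs infinitely often, and make them
fail in turn along an increasing sequence of primes. On the remaining
residue fields let $E$ be equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDM} Z. Chatzidakis, L. van den Dries and A. Macintyre,
\emph{Definable sets over finite fields},
J. Reine Angew. Math. \textbf{427} (1992), 107--135.

\bibitem{CP} Z. Chatzidakis and A. Pillay,
\emph{Generic structures and simple theories},
Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi,
\emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11.

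\bibitem{CLi} R. Cluckers and L. Lipshitz,
\emph{Fields with analytic structure},
J. Eur. Math. Soc. \textbf{13} (2011), 1147--1223.

\bibitem{CLR} R. Cluckers, L. Lipshitz and Z. Robinson,
\emph{Analytic cell decomposition and analytic motivic integration},
Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 535--568.

\bibitem{CL} R. Cluckers and F. Loeser,
\emph{Motivic integration in all residue field characteristics for
Henselian discretely valued fields of characteristic zero},
J. Reine Angew. Math. \textbf{701} (2015), 1--31.

\bibitem{De} J. Denef,
\emph{The rationality of the Poincar\'e series associated to the $p$-adic
points on a variety}, Invent. Math. \textbf{77} (1984), 1--23.

\bibitem{DD} J. Denef and L. van den Dries,
\emph{$p$-adic and real subanalytic sets},
Ann. of Math. \textbf{128} (1988), 79--138.

\bibitem{vdD} L. van den Dries,
\emph{Analytic Ax--Kochen--Ersov theorems},
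Contemp. Math. \textbf{131}, Part 3 (1992), 379--398.

\bibitem{GS} S. Ginsburg and E. Spanier,
\emph{Semigroups, Presburger formulas, and languages},
Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{Gr} M. J. Greenberg, \emph{Schemata over local rings},
Ann. of Math. \textbf{73} (1961), 624--648.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson,
\emph{Unexpected imaginaries in valued fields with analytic structure},
J. Symbolic Logic \textbf{78} (2013), 523--542.

\bibitem{Hr} E. Hrushovski,
\emph{Pseudo-finite fields and related structures},
in: Model theory and applications, Quad. Mat. \textbf{11} (2002), 151--212.

\bibitem{HMR} E. Hrushovski, B. Martin and S. Rideau,
\emph{Definable equivalence relations and zeta functions of groups},
with an appendix by R. Cluckers,
J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.

\bibitem{Ig} J. Igusa, \emph{Complex powers and asymptotic expansions I},
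J. Reine Angew. Math. \textbf{268/269} (1974), 110--130.

\bibitem{It} R. Ito,
\emph{Every semilinear set is a finite union of disjoint linear sets},
J. Comput. System Sci. \textbf{3} (1969), 221--231.

\bibitem{Ma} A. Macintyre,
\emph{Rationality of $p$-adic Poincar\'e series: uniformity in $p$},
Ann. Pure Appl. Logic \textbf{49} (1990), 31--74.

\bibitem{Ng} K. H. Nguyen,
\emph{Uniform rationality of the Poincar\'e series of definable, analytic
equivalence relations on local fields},
Trans. Amer. Math. Soc. Ser. B \textbf{6} (2019); arXiv:1610.07952.

\bibitem{Pa} J. Pas,
\emph{Uniform $p$-adic cell decomposition and local zeta functions},
J. Reine Angew. Math. \textbf{399} (1989), 137--172.

\end{thebibliography}

\end{document}
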